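\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dbar}{\bar\partial}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Zero distribution for varying recurrence coefficients]{Asymptotic zero
distribution for polynomials with varying recurrence coefficients: a necessary
and sufficient condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 42C05; Secondary 15B05, 30C15, 31A05}
\keywords{Multiple orthogonal polynomials, zero distribution, Toeplitz matrices}

\begin{abstract}
We consider polynomials generated by a recurrence relation of arbitrary order
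whose varying coefficients have piecewise $C^1$ limit functions. The natural
candidate for the asymptotic zero distribution is an average of limiting
eigenvalue distributions of Toeplitz matrices. We prove that it is the correct
answer for all coefficients with the given limits if and only if the limiting
spectra of these matrices together cover a set of area zero. Nothing is assumed
about the zeros. For four-term recurrences, such as those of multiple orthogonal
polynomials, the coefficients only have to converge in an integral sense. An
example shows that this is no longer enough for five-term recurrences.
\end{abstract}

\maketitle

\section{Introduction}

Orthogonal polynomials on the real line obey a three-term recurrence relation.
Multiple orthogonal polynomials of type~II for $r$ measures obey, along the step
line, a relation with $r+2$ terms. After a rescaling of the variable one is led
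to monic polynomials with two indices, generated by
\begin{equation}\label{rec}
zP_{n,N}(z)=P_{n+1,N}(z)+\sum_{j=0}^r a^{(j)}_{n,N}P_{n-j,N}(z),\qquad n\ge0,
\end{equation}
with $P_{0,N}\equiv1$ and $P_{k,N}\equiv0$ for $k<0$. We call the family of
vectors $\ba_{n,N}=(a^{(0)}_{n,N},\dots,a^{(r)}_{n,N})\in\C^{r+1}$ an
\emph{array}. The entries with $j>n$ have no effect and may be chosen freely.

Let $\nu(P)$ be the probability measure with mass $1/\deg P$ at each zero of
$P$, counted with multiplicity. Limits of measures are weak limits. The symbol
$\lim_{n/N\to s}$ refers to all sequences with $N\to\infty$ and $n/N\to s$; for
$s=0$ the index $n$ may stay bounded. The basic question is whether limits
\begin{equation}\label{L}
\lim_{n/N\to s}\ba_{n,N}=\ba(s)=(a_0(s),\dots,a_r(s))
\end{equation}
determine the \emph{asymptotic zero distribution} $\lim_{n/N\to t}\nu(P_{n,N})$.
For orthogonal polynomials they do, by a theorem of Kuijlaars and Van Assche
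\cite{KVA}, which was extended to measurable $\ba$ in \cite{KS}. Our starting
point is the following result for four-term recurrences.

\begin{theorem}[Coussement, Coussement, Van Assche \cite{CCV}]\label{ccv}
Let $r=2$, and let a real array satisfy \eqref{L} for $s>0$ with
$\ba=(3\beta,3\beta^2,\beta^3)$, where $\beta\ge0$ is continuous on
$[0,\infty)$. If the zeros of the $P_{n,N}$ are real and simple, and interlace
for consecutive $n$, then
\begin{equation}\label{ccvlimit}
\lim_{n/N\to t}\nu(P_{n,N})=\frac1t\int_0^t\upsilon_{27\beta(s)/4}\dd s,\qquad t>0.
\end{equation}
Here $\upsilon_\alpha$ is the image under $x\mapsto\alpha x$ of the measure on
$(0,1)$ with density
\[
\frac{\sqrt3}{4\pi}\,\frac{(1+\sqrt{1-x})^{1/3}+(1-\sqrt{1-x})^{1/3}}{x^{2/3}\sqrt{1-x}}.
\]
\end{theorem}

\begin{remark}
Kuijlaars and Rom\'an \cite{KR} extended this to any order and to limit
functions whose Toeplitz matrices have real limiting spectra, still assuming
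interlacing. Hardy's moment method \cite{Ha} needs only real zeros. Recurrences
with zeros on a star are treated in \cite{LVA,CY} under sign conditions; these
papers also allow periodic limits, which we do not consider. Complex
perturbations of the free Jacobi matrix are studied in \cite{GSC}.
\end{remark}

The closest earlier result without a hypothesis on the zeros is very recent.

\begin{theorem}[Shapiro {\cite[Theorem~1.3]{Sh}}]\label{shapiro}
Consider banded $N\times N$ matrices whose diagonals are samples of fixed
continuous, piecewise analytic functions on $[0,1]$. Let $\sigma$ be the average
of the limiting eigenvalue distributions of the Toeplitz matrices obtained by
freezing these functions. If the support of $\sigma$ has area zero, then the
eigenvalue distributions converge to $\sigma$.
\end{theorem}

When the support has positive area, the eigenvalues are known to collect on
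curves for Lommel polynomials \cite{BS} and for discrete Schr\"odinger operators
with suitable analytic potentials \cite{Sh}. In the tridiagonal case small
random perturbations restore the limit $\sigma$ \cite{GiS}.

In this paper we show that the area condition is also \emph{necessary} for the
averaging formula to hold for all arrays with given limits. This is true for
every order $r$ and all piecewise $C^1$ limit functions, and it is true within
the class of real arrays. We also show that the condition remains sufficient
when the coefficients converge only in an integral sense, provided the limiting
spectra do not separate the plane. This proviso is automatic for $r\le2$, and it
cannot be dropped for any $r\ge3$. In particular, for bounded arrays the
hypothesis on the zeros in Theorem~\ref{ccv} is superfluous.

Subsection~\ref{s:main} contains the main theorem. Subsections~\ref{s:mop}
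and~\ref{s:toep} apply it to four-term recurrences and to perturbed Toeplitz
matrices. Sufficiency is proved in Section~\ref{s:root} by means of root
asymptotics, and necessity in Section~\ref{s:proof}.

\section{Statement of results}

\subsection{Main theorem}\label{s:main}

The recurrence \eqref{rec} advances the vector $(P_n,\dots,P_{n-r})^T$ by the
matrix $T(z,\ba_{n,N})$, where
\[
T(z,\ba)=\begin{pmatrix}z-a_0&-a_1&\cdots&-a_r\\1&0&\cdots&0\\
&\ddots&\ddots&\vdots\\0&&1&0\end{pmatrix}.
\]
Let $e=(1,0,\dots,0)^T$ and $E=ee^T$. For a non-zero eigenvalue $w$ a right
eigenvector is $(1,w^{-1},\dots,w^{-r})^T$. Since $e,Te,\dots,T^re$ is a basis,
no left eigenvector annihilates $e$. The eigenvalues of $T(z,\ba(s))$ are the
roots of the polynomial $w^r(A_s(w)-z)$, where
\[
A_s(w)=w+a_0(s)+a_1(s)w^{-1}+\dots+a_r(s)w^{-r}.
\]
Order them so that $|w_1|\ge|w_2|\ge\dots\ge|w_{r+1}|$, and put
\[
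\rho(z,s)=|w_1|,\qquad \Gamma(s)=\{z\in\C:|w_1|=|w_2|\},\qquad
K_t=\bigcup_{0\le s\le t}\Gamma(s).
\]
The compact set $\Gamma(s)$ consists of finitely many analytic arcs and points.
By continuity of the roots it depends upper semicontinuously on the vector
$\ba(s)$. The function $\log\rho(\cdot,s)$ is subharmonic, is harmonic off
$\Gamma(s)$, and equals $\log|z|+o(1)$ at infinity. Hence
\[
\log\rho(z,s)=\int\log|z-x|\dd\mu_s(x)
\]
for a probability measure $\mu_s$ on $\Gamma(s)$. By Schmidt, Spitzer and
Hirschman \cite{SS,Hi}, \cite[Chapter~11]{BG}, $\mu_s$ is the limiting
eigenvalue distribution of the Toeplitz matrices with symbol $A_s$. The formula
under investigation is
\begin{equation}\label{F}
\lim_{n/N\to t}\nu(P_{n,N})=\sigma_t:=\frac1t\int_0^t\mu_s\dd s.
\end{equation}

\begin{theorem}\label{main}
Let $r\ge1$ and $t>0$. Let $\ba:[0,\infty)\to\C^{r+1}$ be continuous, and of
class $C^1$ on $(0,t)$ outside a finite set. The following are equivalent.
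\begin{itemize}
\item[(i)] $K_t$ has area zero.
\item[(ii)] Formula \eqref{F} holds for every array satisfying \eqref{L} for all
$s\ge0$.
\end{itemize}
If \textup{(i)} fails, there is such an array, real if $\ba$ is real, with
\begin{equation}\label{deficit}
\limsup_{n/N\to t}\frac1n\log|P_{n,N}(z)|<\int\log|z-x|\dd\sigma_t(x)
\end{equation}
for almost every $z$ in some disk.
\end{theorem}

\begin{remark}\label{r:sub}
For a bounded array the zeros lie in a fixed disk, since they are eigenvalues of
band matrices with bounded entries. Weak convergence then implies convergence of
the potentials in $L^1_{\rm loc}$. So \eqref{deficit} shows that $\sigma_t$ is
not even a subsequential limit.
\end{remark}

The implication (i)$\Rightarrow$(ii) can be obtained by the argument of
\cite{Sh}; the new part of Theorem~\ref{main} is the converse. For sufficiency
we prove more, replacing \eqref{L} by
\begin{equation}\label{H}
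\lim_{N\to\infty}\int_0^{S}\log\bigl(1+|\ba_{\lfloor sN\rfloor,N}-\ba(s)|\bigr)\dd s=0
\qquad\text{for every }S>0.
\end{equation}

\begin{theorem}\label{suff}
Let $\ba$ be measurable and locally bounded, let the array satisfy \eqref{H},
and let $t>0$. Then \eqref{F} holds in each of the following cases.
\begin{itemize}
\item[(a)] $\ba$ is continuous, $K_t$ has area zero, and there is a relatively
open set $O\subset[0,\infty)$, possibly empty, such that \eqref{L} holds for
$s\in O$ and $\C\setminus\Gamma(s)$ is connected for $s\in[0,t]\setminus O$.
\item[(b)] $K_t$ lies in a compact set with empty interior and connected
complement, for instance $K_t\subset\R$.
\end{itemize}
\end{theorem}

\begin{remark}\label{r:H}
Condition \eqref{H} holds if \eqref{L} holds for $s>0$ and the $\ba_{n,N}$ with
$n\le SN$ are bounded for each $S$. This bound is also the first step of the
proof of Theorem~\ref{ccv} in \cite{CCV}. For continuous $\ba$, condition
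\eqref{L} for all $s\ge0$ means that
$\max_{n\le SN}|\ba_{n,N}-\ba(n/N)|\to0$ for each $S$, so it implies \eqref{H}.
\end{remark}

\begin{remark}\label{r:peano}
Continuity of $\ba$ is not enough for (ii)$\Rightarrow$(i). If
$a_1=\dots=a_r=0$ and $a_0$ is continuous, then \eqref{F} holds for every array
satisfying \eqref{H}; see the end of Section~\ref{s:root}. Yet $K_t=a_0([0,t])$
can be a square. We do not know the weakest regularity that gives the
implication.
\end{remark}

\subsection{Application to multiple orthogonal polynomials}\label{s:mop}

For two orthogonality measures we have $r=2$. In this case the topological
condition in Theorem~\ref{suff}(a) is void. The shape of $\Gamma(s)$ for $r=2$
is studied in \cite{BGG}, and the criterion for real spectrum below appears in
\cite{ShS}. We include a direct proof of what we need.

\begin{lemma}\label{conn}
If $r\le2$, then $\C\setminus\Gamma(s)$ is connected. If $r=2$, $\ba(s)$ is real
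and $a_1(s)^3\ge27a_2(s)^2$, then $\Gamma(s)\subset\R$.
\end{lemma}

\begin{proof}
We omit $s$. If $r=1$ or $a_2=0$, then $\Gamma=a_0+2\sqrt{a_1}\,[-1,1]$.
Otherwise an affine change of $z$, real if $\ba$ is real, gives $a_0=0$ and
$a_2=-1$. Write $c=a_1$. Then $w_1w_2w_3=1$, and with $y^2=1/w_3$ we have
$w_1w_2=y^2$ and $w_1+w_2=y^2(c-y^2)$. Hence
\[
z\in\Gamma\iff cy-y^3\in[-2,2],
\]
and in that case $\rho=|y|$. The hypothesis of the second statement becomes
$c\ge3$. It forces $y$, and therefore $z=A(y^{-2})$, to be real for
$z\in\Gamma$.

Suppose that $\C\setminus\Gamma$ has a bounded component $\Omega$. The
continuous subharmonic function $\rho$ attains its maximum $R_1$ over
$\overline\Omega$ at some $z_1\in\partial\Omega$, and $R_1>1$. So $w_3$ is
simple at $z_1$, and $y=Re^{i\theta}$ is a conformal coordinate there. Near
$z_1$ the boundary $\partial\Omega$ lies in
\[
Z=\{R\le R_1,\ h=0\},\qquad h=R^2\sin3\theta-|c|\sin(\theta+\arg c).
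\]
Let $(R_1,\theta_1)$ correspond to $z_1$. There are three cases at this point.
\begin{itemize}
\item If $h_\theta\ne0$, the set $h=0$ is a graph $\theta=\theta(R)$.
\item If $h_\theta=0$ and $\sin3\theta_1\ne0$, it is a graph $R=R(\theta)$ with
$R'=0$ and $R''=-h_{\theta\theta}/h_R=4R_1>0$.
\item If $h_\theta=0$ and $\sin3\theta_1=0$, then
$h=\pm\sin\phi\,\bigl(R^2(3-4\sin^2\phi)-3R_1^2\bigr)$ with
$\phi=\theta-\theta_1$.
\end{itemize}
In each case $Z$ is locally contained in a smooth arc ending at $z_1$. A small
neighborhood of $z_1$ with this arc removed is connected, meets $\Omega$ and
misses $\partial\Omega$, so it lies in $\Omega$. Thus $z_1$ is interior to
$\overline\Omega$, and $\rho$ is constant near $z_1$ by the maximum principle.
This is impossible, because $w_1$ is analytic and non-constant in $\Omega$.
\end{proof}

\begin{corollary}\label{four}
Let $r=2$.
\begin{itemize}
\item[(a)] For $\ba$ as in Theorem~\ref{main}, formula \eqref{F} holds for all
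arrays satisfying \eqref{H} if and only if $K_t$ has area zero.
\item[(b)] If $\ba$ is real, measurable and locally bounded with
$a_1^3\ge27a_2^2$, then \eqref{F} holds for every complex array satisfying
\eqref{H}.
\item[(c)] In particular, for $\ba=(3\beta,3\beta^2,\beta^3)$ with $\beta$ real,
measurable and locally bounded, \eqref{H} alone implies \eqref{ccvlimit}.
\end{itemize}
\end{corollary}

\begin{proof}
Combine Lemma~\ref{conn} with Theorems~\ref{main} and~\ref{suff}. In (c) we have
$a_1^3=27a_2^2$, and $\mu_s=\upsilon_{27\beta(s)/4}$ by
\cite[Subsection~2.3]{CCV} and scaling.
\end{proof}

Consequently the zero distributions found in \cite{CCV} for the
Jacobi--Pi\~neiro, multiple Laguerre~I and Macdonald polynomials do not depend
on the AT property. They persist under any complex perturbation of the scaled
recurrence coefficients that respects \eqref{H}.

\subsection{Application to Toeplitz matrices}\label{s:toep}

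Let the coefficients $\ba_{n,N}=\ba_n$ be independent of $N$ and converge to a
vector $\ba$. Then $P_n$ is the characteristic polynomial of the $n$th section
of a compactly perturbed Hessenberg Toeplitz matrix. Here \eqref{H} holds, and
\eqref{L} holds for $s>0$ but in general not for $s=0$. We write $\Gamma$ and
$\mu$ for $\Gamma(s)$ and $\mu_s$.

\begin{theorem}\label{toep}
If $\C\setminus\Gamma$ is connected, in particular if $r\le2$, then
$\nu(P_n)\to\mu$. For every $r\ge3$ there are real coefficients $\ba_n$,
converging exponentially fast, such that no subsequence of $\nu(P_n)$ tends to
$\mu$.
\end{theorem}

So an area of zero is not sufficient under \eqref{H} alone when $r\ge3$. We do
not decide whether every symbol for which $\Gamma$ separates the plane admits
such a perturbation. That limiting spectra can separate the plane is known
\cite[Chapter~11]{BG}. The construction below is an instance of the dressing
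method \cite{ZS}.

\begin{proof}
The first statement follows from Theorem~\ref{suff}(b) and Lemma~\ref{conn}. For
the second it is enough to take $r=3$, since further coefficients can be set to
zero. Let
\[
A(w)=w^{-3}(w+1+\varepsilon)(w-1)(w^2-\sqrt2\,w+1),\qquad\varepsilon>0\text{ small}.
\]
In a disk around $z=0$ independent of $\varepsilon$, the roots are analytic
functions $\lambda_0,\dots,\lambda_3$, with values
$-1-\varepsilon,\,1,\,e^{i\pi/4},\,e^{-i\pi/4}$ at $0$. For $z=\varepsilon=0$
their logarithmic derivatives $1/(\lambda_jA'(\lambda_j))$ are
\[
-\tfrac{2-\sqrt2}4,\qquad\tfrac{2+\sqrt2}4,\qquad
-\tfrac{\sqrt2}4(1+i),\qquad-\tfrac{\sqrt2}4(1-i).
\]
The first number is interior to the triangle formed by the other three. So there
are $\kappa,\varrho>0$ such that, for all small $\varepsilon$, the roots are
simple for $|z|\le2\varrho$ and
\[
\max_{1\le j\le3}\log|\lambda_j/\lambda_0|\ge\kappa|z|-\varepsilon,\qquad|z|\le\varrho.
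\]
On the circle $\gamma:|z|=2\varepsilon/\kappa$ choose a smooth partition of
unity $\psi_1,\psi_2,\psi_3$ with
$|\lambda_0/\lambda_j|\le q:=e^{-\varepsilon/2}$ on the support of $\psi_j$. We
may take $\psi_1(\bar z)=\psi_1(z)$ and $\psi_2(\bar z)=\psi_3(z)$.

Write $e=v_0+\dots+v_3$, where $v_j(z)\ne0$ is an eigenvector of $T=T(z,\ba)$
for $\lambda_j$. For $j=1,2,3$ let $N_j(z)$ be the matrix that sends $v_j$ to
$v_0$ and the other $v_i$ to $0$. Then $N_iN_j=0$, $TN_j=\lambda_0N_j$ and
$N_jT=\lambda_jN_j$. Put
\[
S_n(z)=\Id+\sum_{j=1}^3\frac{N_j(z)}{2\pi i}\oint_\gamma
\psi_j(\zeta)\Bigl(\frac{\lambda_0(\zeta)}{\lambda_j(\zeta)}\Bigr)^n\frac{{\rm d}\zeta}{\zeta-z}.
\]
This matrix is invertible. By the Plemelj formula its boundary values on
$\gamma$ satisfy
\[
(S_nT^n)^{\rm in}=(S_nT^n)^{\rm out}J,\qquad J=\Id+\sum_j\psi_jN_j .
\]
The jump $J$ does not depend on $n$, and $J(e-v_0)=e$.

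In a fixed annulus around $|z|=\varrho$ we have
$S_n=\Id+O(\varepsilon q^n)$, uniformly in $n\ge0$ and $\varepsilon$. Let $P_+$
be the projection onto non-negative powers of $z$ in the Wiener algebra of that
circle. For small $\varepsilon$ the equation $P_+(M_n^+S_n)=\Id$ has a unique
solution $M_n^+=P_+M_n^+$, by the contraction principle. Both $M_n^+$ and
$M_n^-:=M_n^+S_n$ are $\Id+O(\varepsilon q^n)$. They extend as invertible
analytic functions to the inside and the outside of the circle, respectively.
Let $M_n=M_n^+S_n$ inside and $M_n=M_n^-$ outside. Then $M_n$ is analytic off
$\gamma$, and
\[
M_n=\Id+m_n/z+O(z^{-2}),\qquad m_n=O(q^n).
\]
The matrices $m_n$ are real, by symmetry and uniqueness.

All the matrices $M_nT^n$ have the same jump $J$. So $M_{n+1}TM_n^{-1}$ is
entire, and by Liouville's theorem it equals $T+m_{n+1}E-Em_n$. Define
$X_n=M_nT^ne$ outside $\gamma$ and $X_n=M_nT^n(e-v_0)$ inside $\gamma$. This
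vector is entire as well, so $X_0=e$ and
\[
X_{n+1}=(T+m_{n+1}E-Em_n)X_n .
\]
Let $P_n=e^TX_n$. The last three rows of this relation show that the $i$th entry
of $X_n$, $i\ge2$, is $P_{n-i+1}$ plus a combination of
$P_{n-1},\dots,P_{n-i+1}$ with real coefficients $O(q^n)$. The first row is then
a recurrence \eqref{rec} with real coefficients $\ba_n=\ba+O(q^n)$.

Near $z=0$ the $M_n$ are uniformly bounded. Hence
$|P_n|\le C\max_{j\ge1}|\lambda_j|^n$ there, whereas
$\rho=|\lambda_0|>\max_{j\ge1}|\lambda_j|$. Now apply Remark~\ref{r:sub}.
\end{proof}

\section{Root asymptotics}\label{s:root}

In this section $\ba$ is measurable and locally bounded, and \eqref{H} holds.
Fix a sequence with $n/N\to t$. For an interval $I=[s',s'']\subset[0,t]$ put
\[
T_I=T_{k''-1}\cdots T_{k'},\qquad T_k=T(z,\ba_{k,N}),\qquad
k'=\lfloor s'n/t\rfloor,\quad k''=\lfloor s''n/t\rfloor.
\]
Then $Q_I=e^TT_Ie$ is a monic polynomial of degree $k''-k'$, and
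$Q_{[0,t]}=P_{n,N}$. Norms are Euclidean. We also put
\[
U_I(z)=\int_I\log|w_1|\dd s,\qquad V_I(z)=\int_I\log|w_1w_2|\dd s .
\]
For uniformly convergent arrays, the first bound in Lemma~\ref{upper} and
Lemmas~\ref{ext} and~\ref{cone} correspond to arguments in
\cite[Section~2]{Sh}.

\begin{lemma}\label{upper}
For every $z\in\C$,
\[
\limsup\frac1N\log\|T_I\|\le U_I(z),\qquad
\limsup\frac1N\log\|{\wedge^2}T_I\|\le V_I(z).
\]
The same holds for any other integers with $k'/N\to s'$ and $k''/N\to s''$.
\end{lemma}

\begin{proof}
Let $g_N(s)=\ba_{\lfloor sN\rfloor,N}$. By \eqref{H} the functions
$\log(1+|g_N|)$ are uniformly integrable on bounded intervals, and
$g_N(\cdot+i/N)\to\ba$ in measure for each fixed $i\ge0$. In particular
$\log^+\|T_k\|=o(N)$, uniformly in $k$.

Fix an integer $L$ and $\varepsilon>0$. Cut $T_I$ into blocks of length $L$,
with at most $2L$ factors left over, and average over the $L$ possible offsets.
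This gives
\[
\log\|T_I\|\le\frac1L\sum_{k'\le k<k''}
\log\bigl(\varepsilon+\|T_{k+L-1}\cdots T_k\|\bigr)+o(N).
\]
By Vitali's theorem, the right side divided by $N$ tends to
\[
\frac1L\int_I\log\bigl(\varepsilon+\|T(z,\ba(s))^L\|\bigr)\dd s .
\]
Let $\varepsilon\downarrow0$, and then let $L\to\infty$ through powers of $2$.
Monotone convergence and the spectral radius formula give the first bound. The
second is proved in the same way, since $\wedge^2T$ has spectral radius
$|w_1w_2|$.
\end{proof}

Let $\Omega_I$ be the unbounded component of the complement of the closure of
$\bigcup_{s\in I}\Gamma(s)$.

\begin{lemma}\label{ext}
Every subsequence has a further subsequence along which $N^{-1}\log|Q_I|$
converges, in $L^1_{\rm loc}(\C)$ and almost everywhere, to a subharmonic
function $u_I$. We have $u_I\le U_I$ in $\C$ and $u_I=U_I$ in $\Omega_I$.
\end{lemma}

\begin{proof}
The functions $N^{-1}\log|Q_I|$ are subharmonic, and by \eqref{H} they are
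locally uniformly bounded above. Since $Q_I$ is monic, their mean on $|z|=R$ is
at least $N^{-1}(k''-k')\log R$. So they do not tend to $-\infty$, and they are
relatively compact in $L^1_{\rm loc}$ \cite[Theorem~4.1.9]{Ho}. By
Lemma~\ref{upper}, $u_I\le U_I$ almost everywhere, hence everywhere.

For large $R$ the mean of $U_I$ on $|z|=R$ is $|I|\log R$. Thus $u_I-U_I\le0$
has non-negative mean over a large annulus, and so it vanishes at some point of
$\Omega_I$. Since $U_I$ is harmonic in $\Omega_I$, the maximum principle
completes the proof.
\end{proof}

\begin{lemma}\label{cone}
Suppose that $\ba$ is continuous, that \eqref{L} holds for $s\in I$, and that
$z\notin K_t$. Then $N^{-1}\log|Q_I(z)|\to U_I(z)$.
\end{lemma}

\begin{proof}
Let $v(s)$ and $\ell(s)$ be right and left eigenvectors for the simple
eigenvalue $w_1$, with $e^Tv=\ell v=1$. They are continuous, so
$|\ell e|\ge2c$ and $|\ell v|\ge2c|v|$ on $I$ for some $c>0$. Fix a small
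$\varepsilon>0$. There is an $L_0$ such that
$\|w_1^{-m}T(z,\ba(s))^m-v\ell\|<\varepsilon$ for $m\ge L_0$ and $s\in I$.

Fix $L\ge L_0$ and cut $T_I$ into blocks with lengths between $L$ and $2L$. The
convergence \eqref{L} is uniform on $I$. So for large $N$ a block of length $m$
located at $s$ equals $w_1^m(v\ell+O(\varepsilon))$. It maps a vector $x$ with
$|\ell x|\ge c|x|$ to a vector of norm comparable to $|w_1|^m|x|$, whose
direction is within $O(\varepsilon)$ of that of $v$. The constants do not depend
on $L$. The image satisfies the same condition for the next block, and its first
entry is comparable to its norm. Starting from $x=e$ we obtain
$N^{-1}\log|Q_I|=U_I+O(1/L)+o(1)$. Let $L\to\infty$.
\end{proof}

To join short intervals we use an elementary form of the avalanche principle of
Goldstein and Schlag \cite{GoS}. For a matrix $B$, rows $y,y'$ and columns
$x,x'$, the Cauchy--Binet formula gives
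\begin{equation}\label{CB}
|(yBx)(y'Bx')-(yBx')(y'Bx)|\le\|{\wedge^2}B\|\,|y|\,|y'|\,|x|\,|x'|.
\end{equation}
For consecutive intervals $I,J,J'$ take $B=T_J$, $x=T_Ie$, $y=e^TT_{J'}$,
$x'=e$ and $y'=e^T$. Then
\begin{equation}\label{glue}
|Q_{I\cup J\cup J'}\,Q_J-Q_{I\cup J}\,Q_{J\cup J'}|
\le\|T_I\|\,\|{\wedge^2}T_J\|\,\|T_{J'}\|.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{suff}]
It suffices to show that every limit $u=u_{[0,t]}$ in Lemma~\ref{ext} equals
$U=U_{[0,t]}$ almost everywhere. Taking Laplacians then gives
$\nu(P_{n,N})\to\sigma_t$ against compactly supported test functions, and all
these measures have mass one.

In case (b), $u=U$ on a dense connected open set. A connected set with more than
one point is non-thin at each point of its closure \cite[Theorem~3.8.3]{Ra}. So
$u$ and $U$ are everywhere the upper limits of their values on this set, and
$u=U$.

In case (a), fix $z_0\notin K_t$ and let $s\in[0,t]$. If $s\notin O$, a closed
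disk around $z_0$ can be joined to infinity by a path, with disk and path
avoiding $\Gamma(s)$. They also avoid $\Gamma(s')$ for $s'$ near $s$, so
Lemma~\ref{ext} applies in this disk to all intervals near $s$. If $s\in O$,
Lemma~\ref{cone} applies to all intervals near $s$. By compactness there are a
disk $D\subset\C\setminus K_t$ around $z_0$ and a number $\eta>0$ such that
$u_I=U_I$ almost everywhere in $D$ whenever $|I|\le2\eta$.

Divide $[0,t]$ into intervals $I_1,\dots,I_m$ of length at most $\eta$. Pass to
a subsequence along which Lemma~\ref{ext} holds for all unions of consecutive
$I_j$. Suppose that $u_{I_1\cup\dots\cup I_j}=U_{I_1\cup\dots\cup I_j}$ almost
everywhere in $D$; this is true for $j=2$. Apply \eqref{glue} with
$I=I_1\cup\dots\cup I_{j-1}$, $J=I_j$ and $J'=I_{j+1}$. Almost everywhere in $D$
the second product on the left has exponential rate $U_I+2U_J+U_{J'}$. By
Lemma~\ref{upper} the right side has rate at most $U_I+V_J+U_{J'}$, which is
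smaller because $|w_2|<|w_1|$ in $D$. So the first product also has rate
$U_I+2U_J+U_{J'}$, and the induction hypothesis follows for $j+1$. Hence $u=U$
almost everywhere outside the null set $K_t$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{r:peano}]
Here $V_J\equiv-\infty$. So \eqref{glue} gives
$u_{I\cup J\cup J'}+u_J=u_{I\cup J}+u_{J\cup J'}$ almost everywhere. For any
partition $I_1,\dots,I_m$ of $[0,t]$ the measures $\pi_I=\Delta u_I/2\pi$
therefore satisfy
\[
\pi_{[0,t]}=\sum_{j=1}^{m-1}\pi_{I_j\cup I_{j+1}}-\sum_{j=2}^{m-1}\pi_{I_j}.
\]
By Lemma~\ref{ext}, $\pi_I$ has mass $|I|$ and is supported in the convex hull
of $a_0(I)$. As the mesh tends to zero we find
$\pi_{[0,t]}=\int_0^t\delta_{a_0(s)}\dd s=t\sigma_t$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

The implication (i)$\Rightarrow$(ii) is Theorem~\ref{suff}(a) with
$O=[0,\infty)$. From now on $K_t$ has positive area. We first find a place where
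two roots exchange dominance as $s$ increases. We then adjust the coefficients
$a^{(0)}_{n,N}$ so that, for all $z$ in a disk at once, the solution following
the first root does not switch to the second. Throughout, $c$ and $C$ are
positive constants independent of $N$, and $N$ is large.

\begin{lemma}\label{cross}
There is a point $(z_0,s_0)$, with $0<s_0<t$ and $\ba$ of class $C^1$ near
$s_0$, at which all roots of maximal modulus are non-zero and simple. Two of
them, continued to functions $w_\pm(z,s)$ near this point, have the following
properties.
\begin{itemize}
\item[(a)] There is a real $C^1$ function $\tau(z)$ with $\tau(z_0)=s_0$ and
$\nabla\tau(z_0)\ne0$ such that for $s<\tau(z)$ every root other than $w_+$ has
modulus at most $e^{-c|s-\tau(z)|}|w_+|$. For $s>\tau(z)$ the same holds with
$w_-$ in place of $w_+$.
\item[(b)] The quotient $\omega=w_+/w_-$ satisfies $\partial_z\omega\ne0$ and
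$\omega\notin\R$ at $(z_0,s_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set of $(z,s)$ with $z\in\Gamma(s)$, $0<s<t$ and $\ba$
of class $C^1$ near $s$. Its projection to the $z$-plane has positive area. Call
a point of $\mathcal E$ \emph{good} if its roots of maximal modulus are non-zero
and simple, and the quotient $\omega$ of any two of them has
$\partial_z\omega\ne0$ and $\partial_s|\omega|\ne0$. We claim that the other
points project to a null set.

We use the following observation. Let $f(\zeta,s)$ be analytic in $\zeta$ with
isolated zeros for each $s$, and let all its $\zeta$-derivatives be $C^1$. Then
the zeros of $f$ lie on countably many $C^1$ curves $\zeta=\zeta(s)$. Indeed, at
a zero of order $m$ the implicit function theorem applies to
$\partial_\zeta^{m-1}f$.

If $\rho=0$, then $z=a_0(s)$. If $w\neq0$ is a multiple root, then $A_s'(w)=0$
and $z=A_s(w)$. By the observation, in both cases $z$ lies on one of countably
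many $C^1$ curves. It remains to consider countably many local quotients
$\omega$ of two distinct simple non-zero roots. No such quotient is constant in
$z$, because $A_s(\lambda w)\equiv A_s(w)$ forces $\lambda=1$. So the zeros of
$\partial_z\omega$ project to a null set, again by the observation. Where
$\partial_z\omega\ne0$, the set $|\omega|=1$ is a $C^1$ surface. Its points with
$\partial_s|\omega|=0$ are the critical points of the projection to the
$z$-plane, and Sard's theorem proves the claim.

Choose a good point $(z_0,s_0)$ with the least possible number $k\ge2$ of roots
of maximal modulus. Continue these $k$ roots to a small neighborhood, in which
the other roots stay strictly smaller. The points of $\mathcal E$ in this
neighborhood are good, so by minimality all $k$ roots have equal modulus at such
points. The $k$ derivatives $\partial_s\log|w|$ are distinct. Let $w_+$ have the
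smallest and $w_-$ the largest, and define $\tau(z)$ by $|w_+|=|w_-|$. Then
$\nabla\tau\ne0$, since $\partial_z\omega\ne0$.

For $z=z_0$ the root $w_+$ is strictly dominant at a time slightly before $s_0$,
and $w_-$ at a time slightly after. This persists for nearby $z$. So some
intermediate $(z,s)$ lies in $\mathcal E$, and necessarily $s=\tau(z)$. Hence
all $k$ roots have equal modulus at $s=\tau(z)$, and (a) follows from the order
of the derivatives. Finally, $\omega(\cdot,s_0)$ is injective near $z_0$. Moving
$z_0$ along the curve $\tau=s_0$, we can arrange that $\omega(z_0,s_0)\ne\pm1$.
\end{proof}

Fix a small interval $I=[s_1,s_2]$ with $s_0$ in its interior, and then a small
closed disk $D_0$ around $z_0$ with $\tau(D_0)\subset(s_1,s_2)$. We may assume
that on $D_0\times I$ each of $\partial_z\omega$, ${\rm Im}\,\omega$ and
$\nabla\tau$ differs from its value at $(z_0,s_0)$ by at most a quarter of the
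modulus of that value. Let $D=\{|z-z_0|<4d\}$ be a smaller disk, let
$D'=\{|z-z_0|<d\}$, and put $n_i=\lfloor s_iN\rfloor$.

Let $\eta=N^{-1/2}$, and let $\ba^N$ be the convolution of $\ba$ with a smooth
non-negative bump of width $\eta$ and integral one. Near $I$,
\begin{equation}\label{moll}
\ba^N=\ba+O(\eta),\qquad\partial_s^k\ba^N=O(\eta^{1-k}),\quad k\ge1.
\end{equation}
The array will be
\begin{equation}\label{array}
\ba_{n,N}=\begin{cases}\ba^N(n/N)-(\delta_n,0,\dots,0),&n_1\le n<n_2,\\
\ba(n/N),&\text{otherwise},\end{cases}
\end{equation}
with real numbers $\delta_n=O(N^{-3})$ still to be chosen. It satisfies
\eqref{L} for all $s\ge0$, and it is real if $\ba$ is real.

In this section we write $T_n=T(z,\ba^N(n/N))$, so that the transfer matrices of
\eqref{array} are $T_n+\delta_nE$. Let $\rho_n(z)$ be the spectral radius of
$T_n$, and put
\[
\Pi_{k,l}=\prod_{k\le n<l}\rho_n,\qquad\Pi=\Pi_{n_1,n_2},\qquad
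\|f\|=\sup_{z\in D}\frac{|f(z)|}{\Pi(z)}
\]
for functions $f$ on $D$. Note that $N^{-1}\log\Pi\to U_I$.

Near $(z_0,\ba(s_0))$ there is a basis, analytic in $(z,\ba)$, in which
$T(z,\ba)$ is the direct sum of a diagonal matrix, containing the roots that are
maximal at $(z_0,s_0)$, and a block of smaller norm. In this basis $T_n$ has
norm $\rho_n$, and the basis changes by $O(1/N)$ from $n$ to $n+1$. Hence, for
complex $\delta$ with $\|\delta\|_\infty\le1/N$,
\begin{equation}\label{prod}
\|(T_{l-1}+\delta_{l-1}E)\cdots(T_k+\delta_kE)\|\le C\,\Pi_{k,l},
\qquad n_1\le k\le l\le n_2.
\end{equation}

The next lemma is a WKB construction, related to the wave packet pseudomodes of
\cite{TC}.

\begin{lemma}\label{wkb}
There are columns $p_n(z)$ and rows $q_n(z)$, $n_1\le n\le n_2$, analytic in
$D_0$, with $|p_n|\le C\Pi_{n_1,n}$, $|q_n|\le C\Pi_{n,n_2}$ and
\begin{equation}\label{quasi}
T_np_n=p_{n+1}+O(N^{-4}|p_{n+1}|),\qquad q_{n+1}T_n=q_n+O(N^{-4}|q_n|).
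\end{equation}
The functions $W_n=q_{n+1}Ep_n$ have no zeros, and with
$\omega_n=W_{n+1}/W_n$ we have
\begin{gather}
\omega_n(z)=\omega(z,n/N)+O(N^{-1/2}),\qquad\omega_{n+1}-\omega_n=O(1/N),\label{om}\\
|W_n|\le C\,\Pi\,e^{-c_0(n-N\tau)^2/N},\qquad
|W_n|\ge c\,\Pi\quad\text{if }|n-N\tau|\le3,\label{gauss}
\end{gather}
where $c_0>0$. Moreover $|p_n|\ge c\,\Pi_{n_1,n}$ if $n\le N\tau$, and
$|q_n|\ge c\,\Pi_{n,n_2}$ if $n\ge N\tau$.
\end{lemma}

\begin{proof}
Use the variable $x=s/\eta$. One step in $n$ increases $x$ by $\eta$, and by
\eqref{moll} all $x$-derivatives of $\ba^N$ are $O(\eta)$. Let $w^N_\pm$ be the
roots for $\ba^N$ that correspond to $w_\pm$, and let $v$ be the eigenvector for
$w=w_+^N$ with $e^Tv=1$. We look for
\[
\hat v=v+\sum_{k=1}^7\eta^kv_k,\qquad\hat w^+=w+\sum_{k=1}^7\eta^k\lambda_k,
\qquad e^Tv_k=0,
\]
such that $T(x)\hat v(x)=\hat w^+(x)\hat v(x+\eta)+O(\eta^8)$. By Taylor's
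formula this amounts to equations $(T-w)v_k-\lambda_kv=f_k$. Here $f_k$ is a
polynomial in the earlier terms and their $x$-derivatives, and
$f_1=w\,\partial_xv=O(\eta)$. Each equation has a unique solution because $w$ is
simple. The solutions are analytic in $z$, with $x$-derivatives bounded
uniformly in $N$. In particular $\hat w^+=w_+^N+O(1/N)$.

In the same way we find a bounded row $\hat\ell$ with $\hat\ell e=1$, and
$\hat w^-=w_-^N+O(1/N)$, such that
$\hat\ell(x+\eta)T(x)=\hat w^-(x)\hat\ell(x)+O(\eta^8)$. Denote values at
$s=n/N$ by a subscript $n$, and put
\[
p_n=\hat v_n\prod_{n_1\le k<n}\hat w_k^+,\qquad
q_n=\hat\ell_n\prod_{n\le k<n_2}\hat w_k^-.
\]
Then \eqref{quasi} and the upper bounds for $p_n$ and $q_n$ hold. Further
$W_n=\prod_{k<n}\hat w_k^+\prod_{k>n}\hat w_k^-$, so
$\omega_n=\hat w_n^+/\hat w_{n+1}^-$, which gives \eqref{om}.

By Lemma~\ref{cross}(a) and \eqref{moll}, the non-negative number
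$\log(\rho_k/|w^N_+(z,k/N)|)$ is zero for $k/N<\tau-C\eta$, and it is at least
$c(k/N-\tau)$ for $k/N>\tau+C\eta$. For the $O(N\eta)$ remaining indices it is
$O(\eta)$, so these contribute $O(1)$ in total. The mirror statement holds for
$w_-^N$. Summation over $k$ gives \eqref{gauss} and the lower bounds.
\end{proof}

We want to make the matrix element
\[
F(z,\delta)=q_{n_2}(T_{n_2-1}+\delta_{n_2-1}E)\cdots(T_{n_1}+\delta_{n_1}E)\,p_{n_1}
\]
exponentially smaller than $\Pi$ in $D'$. Its linear part will turn out to be
close to
\[
\mathcal L\delta=\sum_n\delta_nW_n .
\]
The key step is to invert $\mathcal L$ modulo functions that are exponentially
small in $D'$. The first step of the proof uses a weighted Cauchy kernel in the
spirit of \cite{BA}.

\begin{lemma}\label{lin}
Every analytic function $f$ on $D$ with $\|f\|\le1$ can be written as
$f=\mathcal L\delta+g+\tilde f$, with $\delta$ real, $g$ and $\tilde f$ analytic
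in $D$, and
\[
\|\delta\|_\infty\le C,\qquad\|\tilde f\|\le CN^{-1/2},\qquad
|g|\le Ce^{-cN}\Pi\quad\text{in }D'.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: localization.} Let $\kappa=2\partial_z\tau(z_0)$ and
$m=\lfloor N\tau(\zeta)\rfloor$, and put
\[
\Phi(z,\zeta)=\frac{W_m(z)}{W_m(\zeta)}
\exp\Bigl(\frac{c_0}4N\kappa^2(z-\zeta)^2\Bigr).
\]
This kernel is analytic in $z$, and $\Phi(\zeta,\zeta)=1$. Write
$\kappa(z-\zeta)=X+iY$. Then $|\tau(z)-\tau(\zeta)-X|\le\frac14|X+iY|$, so
\[
(\tau(z)-\tau(\zeta))^2-\tfrac14(X^2-Y^2)\ge\tfrac3{16}(X^2+Y^2).
\]
Together with \eqref{gauss} this gives
\begin{equation}\label{peak}
|\Phi(z,\zeta)|\,\Pi(\zeta)\le C\,\Pi(z)\,e^{-cN|z-\zeta|^2}.
\end{equation}
Take a smooth $\chi_1$ that equals $1$ for $|z-z_0|\le2d$ and $0$ for
$|z-z_0|\ge3d$, and define
\[
h(z)=\frac1\pi\iint\frac{\Phi(z,\zeta)f(\zeta)\,\dbar\chi_1(\zeta)}{z-\zeta}\dd A(\zeta).
\]
Then $\dbar h=f\,\dbar\chi_1$, so $f_1=\chi_1f-h$ and $g=f-f_1$ are analytic in
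$D$. By \eqref{peak}, $\|h\|\le CN^{-1/2}$, and in $D'$ we have
$|g|=|h|\le Ce^{-cN}\Pi$. Also
\begin{equation}\label{f1}
\|f_1\|\le C,\qquad|f_1|\le CN^{-1/2}\,\Pi\quad\text{for }|z-z_0|\ge3d.
\end{equation}

\emph{Step 2: expansion of $f_1$.} Take a real smooth $\chi$ with compact
support in $D$ that equals $1$ for $|z-z_0|\le3d$. Let $H$ be smooth and
non-decreasing, with $H=0$ on $(-\infty,0]$ and $H=1$ on $[1,\infty)$. Put
\[
H_n(\zeta)=H(n-N\tau(\zeta)),\qquad\psi_n=H_n-H_{n-1}.
\]
The $\psi_n$ form a partition of unity on $D$. On the supports of $\psi_n$ and
$\dbar H_n$ we have $|W_n|\ge c\,\Pi$. Since $\dbar H_n$ is $O(N)$ and lives on
a set of area $O(1/N)$, we have $\iint_D|\dbar H_n|\dd A\le C$. Define
\[
G_n(z,\zeta)=\frac{W_n(z)}{W_n(\zeta)}\,k_n(z,\zeta),\qquad
k_n(z,\zeta)=\frac{\omega_n'(\zeta)}{\omega_n(\zeta)-\omega_n(z)}.
\]
By \eqref{om} and the choice of $D_0$, the divided difference
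$d_n=(\omega_n(\zeta)-\omega_n(z))/(\zeta-z)$ is bounded away from zero. Thus
$k_n=(\zeta-z)^{-1}+\partial_\zeta d_n/d_n$, and Cauchy's estimates give
$k_{n+1}-k_n=O(1/N)$ on $D\times D$. It follows that
\begin{equation}\label{tele}
G_n-G_{n+1}=\frac{W_n(z)}{W_n(\zeta)}\Bigl(k_n-\frac{\omega_n(z)}{\omega_n(\zeta)}k_{n+1}\Bigr)
=\frac{W_n(z)}{W_n(\zeta)}\Bigl(\frac{\omega_n'(\zeta)}{\omega_n(\zeta)}+O(1/N)\Bigr).
\end{equation}
As a function of $\zeta$, $G_n$ has a single simple pole at $z$, with residue
$1$. The Cauchy--Pompeiu formula therefore gives
$\chi\psi_nf_1(z)=-\frac1\pi\iint\dbar(\chi\psi_n)f_1G_n\dd A$. Summation by
parts in $n$ yields
\begin{equation}\label{CP}
\chi f_1(z)=-\frac1\pi\iint f_1\Bigl(\dbar\chi\sum_n\psi_nG_n
+\chi\sum_n\dbar H_n\,(G_n-G_{n+1})\Bigr)\dd A(\zeta).
\end{equation}
The main term in \eqref{tele} contributes $\mathcal L\gamma$, where
\[
\gamma_n=-\frac1\pi\iint\chi f_1\,\dbar H_n\,\frac{\omega_n'}{\omega_nW_n}\dd A,
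\qquad|\gamma_n|\le C.
\]
The error term in \eqref{tele} contributes at most
$CN^{-1}\sum_n|W_n(z)|\le CN^{-1/2}\Pi(z)$, by \eqref{gauss}. The term with
$\dbar\chi$ in \eqref{CP} and the function $(1-\chi)f_1$ obey the same bound, by
\eqref{f1} and \eqref{gauss}. Hence $\|f_1-\mathcal L\gamma\|\le CN^{-1/2}$.

\emph{Step 3: real coefficients.} Consider
\[
\tilde G_n(z,\zeta)=\frac{W_n(z)}{\overline{W_n(\zeta)}}\,
\frac{\overline{\omega_n'(\zeta)}}{\overline{\omega_n(\zeta)}-\omega_n(z)}.
\]
The last denominator is bounded away from zero, because ${\rm Im}\,\omega$ has a
fixed sign. So $\tilde G_n$ is antianalytic in $\zeta$ throughout $D$, and
$\iint\partial(\chi\psi_n)\bar f_1\tilde G_n\dd A=0$. The identity \eqref{tele}
holds for $\tilde G_n$, with all functions of $\zeta$ conjugated. Repeating
Step~2, with zero on the left of \eqref{CP}, we get
$\|\mathcal L\bar\gamma\|\le CN^{-1/2}$. The lemma follows with
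$\delta=\gamma+\bar\gamma$ and $\tilde f=f_1-\mathcal L\delta$.
\end{proof}

\begin{lemma}\label{newton}
There is a real $\delta$ with $\|\delta\|_\infty\le CN^{-3}$ such that
$|F(z,\delta)|\le e^{-cN}\Pi(z)$ in $D'$.
\end{lemma}

\begin{proof}
Summing the errors in \eqref{quasi} with the help of \eqref{prod}, we find
\begin{equation}\label{duh}
\begin{split}
T_{n-1}\cdots T_{n_1}p_{n_1}&=p_n+O(N^{-3}\Pi_{n_1,n}),\\
q_{n_2}T_{n_2-1}\cdots T_n&=q_n+O(N^{-3}\Pi_{n,n_2}).
\end{split}
\end{equation}
By \eqref{gauss}, $|q_{n_2}p_{n_2}|\le C|W_{n_2-1}|\le e^{-cN}\Pi$. Write
$F(\delta)=F(\cdot,\delta)$. Then \eqref{duh} gives
\[
\|F(0)\|\le CN^{-3},\qquad
\Bigl\|\frac{\partial F}{\partial\delta_n}(0)-W_n\Bigr\|\le CN^{-3}.
\]
The map $F$ is polynomial in $\delta$, and by \eqref{prod} it is bounded by $C$
on the complex ball $\|\delta\|_\infty\le1/N$. So its second derivative is
$O(N^2)$ on the ball of half that radius. For
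$\|\delta\|_\infty,\|\delta'\|_\infty\le N^{-5/2}$ we conclude that
\begin{equation}\label{lip}
\|F(\delta')-F(\delta)-\mathcal L(\delta'-\delta)\|\le CN^{-1/2}\|\delta'-\delta\|_\infty .
\end{equation}

We construct real $\delta^k$ and analytic $f^k,g^k$ with
$F(\delta^k)=f^k+g^k$, starting from $\delta^0=0$, $g^0=0$ and $f^0=F(0)$.
Decompose $f^k=\mathcal L\xi+g+\tilde f$ by Lemma~\ref{lin}, with all bounds
multiplied by $\|f^k\|$, and put
\[
\delta^{k+1}=\delta^k-\xi,\qquad g^{k+1}=g^k+g,\qquad
f^{k+1}=\tilde f+F(\delta^{k+1})-F(\delta^k)+\mathcal L\xi .
\]
By \eqref{lip} and induction, $\|f^{k+1}\|\le CN^{-1/2}\|f^k\|\le\frac12\|f^k\|$
and $\|\delta^k\|_\infty\le CN^{-3}$. Hence $\delta^k$ converges, $f^k\to0$, and
$|g^k|\le e^{-cN}\Pi$ in $D'$ for all $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the $\delta$ of Lemma~\ref{newton} in \eqref{array}, and fix $z\in D'$. Let
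$B$ be the product of the $T_n+\delta_nE$ over $n_1\le n<n_2$, and write
$p=p_{n_1}$, $q=q_{n_2}$. We must pass from the single entry $qBp=F(z,\delta)$
to the norm of $B$.

Divide $I$ into three intervals $I_1,I_2,I_3$ with $\tau(z)$ interior to $I_2$.
Correspondingly write $B=B_3B_2B_1$ and $\Pi=\Pi_1\Pi_2\Pi_3$. On $I_1$ and
$I_3$ we have $|w_2|<|w_1|$. So Lemma~\ref{upper} and \eqref{prod} give, for
some $c'=c'(z)>0$,
\[
\|{\wedge^2}B_i\|\le e^{-c'N}\Pi_i^2,\qquad\|B_i\|\le C\Pi_i,\qquad i=1,3.
\]
Since $\delta=O(N^{-3})$, the estimates \eqref{duh} remain true for the
perturbed matrices with $N^{-2}$ in place of $N^{-3}$. By the last statement of
Lemma~\ref{wkb}, $|B_1p|\ge c\Pi_1$ and $|qB_3|\ge c\Pi_3$.

For any row $y$, apply \eqref{CB} to $B_1$ with $x'=p$ and with unit vectors
$x,y'$ such that $yB_1x=|yB_1|$ and $y'B_1p=|B_1p|$. After division by $|B_1p|$
we obtain
\[
|yB_1|\le C|yB_1p|+Ce^{-c'N}\Pi_1|y|.
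\]
With $y=qB_3B_2$ this gives $|qB|\le C|F(z,\delta)|+Ce^{-c'N}\Pi$. In the same
way, for any column $x$,
\[
|B_3x|\le C|qB_3x|+Ce^{-c'N}\Pi_3|x|.
\]
Taking $x=B_2B_1x_0$ with $|x_0|=1$, we get
\[
\|B\|\le C|qB|+Ce^{-c'N}\Pi\le C(e^{-cN}+e^{-c'N})\,\Pi .
\]
Thus $\limsup N^{-1}\log\|B\|<U_I(z)$.

Finally, bound the transfer matrices before $n_1$ and after $n_2$ by
Lemma~\ref{upper}. It follows that
\[
\limsup_{n/N\to t}\frac1N\log|P_{n,N}(z)|<U_{[0,t]}(z)
=t\int\log|z-x|\dd\sigma_t(x)
\]
at every $z\in D'$ where the right side is finite, hence almost everywhere in
$D'$. This is \eqref{deficit}, and by Remark~\ref{r:sub} statement (ii) fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BA} B.~Berndtsson and M.~Andersson, \emph{Henkin--Ramirez formulas with
weight factors}, Ann. Inst. Fourier \textbf{32} (1982), 91--110.

\bibitem{BS} P.~Blaschke and F.~\v{S}tampach, \emph{The asymptotic zero
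distribution of Lommel polynomials as polynomials of the order with a variable
complex argument}, arXiv:1910.02271.

\bibitem{BGG} M.~Bogoya, J.~Gasca and S.~M.~Grudsky, \emph{Eigenvalues for a
class of non-Hermitian tetradiagonal Toeplitz matrices}, J. Spectr. Theory
\textbf{15} (2025).

\bibitem{BG} A.~B\"ottcher and S.~M.~Grudsky, \emph{Spectral Properties of
Banded Toeplitz Matrices}, SIAM, Philadelphia, 2005.

\bibitem{CY} K.~Castillo and S.~Yakubovich, \emph{Elementary ratio and zero
limits for varying recurrences}, arXiv:2610.19930.

\bibitem{CCV} E.~Coussement, J.~Coussement and W.~Van Assche, \emph{Asymptotic
zero distribution for a class of multiple orthogonal polynomials}, Trans. Amer.
Math. Soc. \textbf{360} (2008), 5571--5588.

\bibitem{GiS} D.~Giandinoto and B.~Shapiro, \emph{Structured perturbations of
tridiagonal twisted Toeplitz matrices}, arXiv:2604.20617.

\bibitem{GoS} M.~Goldstein and W.~Schlag, \emph{H\"older continuity of the
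integrated density of states for quasi-periodic Schr\"odinger equations and
averages of shifts of subharmonic functions}, Ann. of Math. \textbf{154} (2001),
155--203.

\bibitem{GSC} L.~Golinskii and S.~Serra-Capizzano, \emph{The asymptotic
properties of the spectrum of nonsymmetrically perturbed Jacobi matrix
sequences}, J. Approx. Theory \textbf{144} (2007), 84--102.

\bibitem{Ha} A.~Hardy, \emph{Average characteristic polynomials of determinantal
point processes}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{51} (2015),
283--303.

\bibitem{Hi} I.~I.~Hirschman, Jr., \emph{The spectra of certain Toeplitz
matrices}, Illinois J. Math. \textbf{11} (1967), 145--159.

\bibitem{Ho} L.~H\"ormander, \emph{The Analysis of Linear Partial Differential
Operators I}, Springer, Berlin, 1983.

\bibitem{KR} A.~B.~J.~Kuijlaars and P.~Rom\'an, \emph{Recurrence relations and
vector equilibrium problems arising from a model of non-intersecting squared
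Bessel paths}, J. Approx. Theory \textbf{162} (2010), 2048--2077.

\bibitem{KS} A.~B.~J.~Kuijlaars and S.~Serra Capizzano, \emph{Asymptotic zero
distribution of orthogonal polynomials with discontinuously varying recurrence
coefficients}, J. Approx. Theory \textbf{113} (2001), 142--155.

\bibitem{KVA} A.~B.~J.~Kuijlaars and W.~Van Assche, \emph{The asymptotic zero
distribution of orthogonal polynomials with varying recurrence coefficients},
J. Approx. Theory \textbf{99} (1999), 167--197.

\bibitem{LVA} A.~Loureiro and W.~Van Assche, \emph{Ratio and limiting zero
distribution asymptotics for symmetric multiple orthogonal polynomials},
arXiv:2609.02801.

\bibitem{Ra} T.~Ransford, \emph{Potential Theory in the Complex Plane},
Cambridge University Press, 1995.

\bibitem{SS} P.~Schmidt and F.~Spitzer, \emph{The Toeplitz matrices of an
arbitrary Laurent polynomial}, Math. Scand. \textbf{8} (1960), 15--38.

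\bibitem{Sh} B.~Shapiro, \emph{The enigma of locally Toeplitz matrices. I.
Discrete Schr\"odinger operators with complex potential}, arXiv:2611.09301.

\bibitem{ShS} B.~Shapiro and F.~\v{S}tampach, \emph{Non-self-adjoint Toeplitz
matrices whose principal submatrices have real spectrum}, Constr. Approx.
\textbf{49} (2019), 191--226.

\bibitem{TC} L.~N.~Trefethen and S.~J.~Chapman, \emph{Wave packet pseudomodes of
twisted Toeplitz matrices}, Comm. Pure Appl. Math. \textbf{57} (2004),
1233--1264.

\bibitem{ZS} V.~E.~Zakharov and A.~B.~Shabat, \emph{Integration of nonlinear
equations of mathematical physics by the method of inverse scattering. II},
Funct. Anal. Appl. \textbf{13} (1979), 166--174.

\end{thebibliography}

\end{document}
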